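\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Hardy--Sobolev--Maz'ya and Hardy--Adams inequalities\\
for fractional polyharmonic operators in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in every convex domain and for every real $s\ge1$, the operator
$(-\Delta)^s$ still satisfies the Sobolev and the Cwikel--Lieb--Rozenblum
inequalities after the optimal Hardy term has been subtracted. The constants do not
depend on the domain. When $2s$ equals the dimension, we obtain Adams' inequality
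with the optimal Hardy constant and the optimal exponent at the same time.
\end{abstract}

\section{Introduction}

This paper is concerned with extending Maz'ya's refinement \cite{mazya} of Hardy's
inequality from the Laplacian in a half-space to the operators $(-\Delta)^s$ of any real
order $s\ge1$ in any convex domain. Throughout, $n\ge2$, $\Omega\subsetneq\R^n$ is open and
nonempty, and $d(x):=\dist(x,\partial\Omega)$. Functions are real valued and are extended
by $0$ outside their domain. Using the unitary Fourier transform, we set for
$u\in C_0^\infty(\Omega)$
\begin{gather}
E(u):=\int_{\R^n}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi,\qquad
H(u):=E(u)-\kappa_s\int_\Omega\frac{u^2}{d^{2s}}\,dx,\label{eq:forms}\\
\mbox{where}\qquad \kappa_s:=\frac{\Gamma(s+\frac12)^2}{\pi}.\nonumber
\end{gather}
Thus $\kappa_1=\frac14$ and $\kappa_2=\frac9{16}$ are the constants of Hardy and Rellich.
The associated bilinear forms are written $E(u,v)$ and $H(u,v)$.

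Maz'ya proved for $s=1$, $n\ge3$ and a half-space that $H$ is not only nonnegative, but
satisfies
\begin{equation}\label{eq:hsm}
H(u)\ge c\left(\int_\Omega|u|^{\frac{2n}{n-2s}}\,dx\right)^{\frac{n-2s}{n}}.
\end{equation}
Filippas, Maz'ya and Tertikas \cite{FMT} extended this to smooth convex domains and asked
whether $c$ can be chosen independently of the domain. Frank and Loss \cite{FL} showed that
it can, and deduced a Cwikel--Lieb--Rozenblum bound for $-\Delta-\frac14d^{-2}-V$. For orders
$s<1$ we refer to \cite{BD,LS,DF,FMoT}. For orders $s>1$ the picture is the following:
\begin{itemize}
\item in half-spaces, which are conformal to hyperbolic space, \eqref{eq:hsm} is due to Lu
and Yang \cite{LY19,LY23};
\item if $s\in\N$, then $H\ge0$ in convex domains by a theorem of Owen \cite{owen}, and
Yang \cite{yang} has added a Sobolev term to Owen's inequality.
\end{itemize}
To the best of our knowledge, \eqref{eq:hsm} was open in general convex domains for every
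non-integer $s>1$, and the eigenvalue bound was open for every $s>1$. The two questions are
distinct. For $s\le1$ the Sobolev inequality implies the eigenvalue bound because the heat
semigroup preserves positivity, and this property is lost for $s>1$.

\medskip

For a measurable $V\ge0$, let $N(V)$ be the supremum of the dimensions of the subspaces of
$C_0^\infty(\Omega)$ on which $H(u)<\int Vu^2$ for $u\ne0$. This is the variational count of
the negative eigenvalues of $(-\Delta)^s-\kappa_sd^{-2s}-V$ under Dirichlet conditions. Our
main result answers both questions, and it includes the whole scale of weighted
inequalities.

\begin{theorem}\label{th:main}
Let $s\ge1$ be real and let $\Omega\subsetneq\R^n$ be convex.
\begin{itemize}
\item[(i)] If $2<q<\infty$ and $(n-2s)q\le2n$, there is $c=c(n,s,q)>0$ such that
\begin{equation}\label{eq:main}
H(u)\ge c\left(\int_\Omega|u|^q\,d^{\frac{(n-2s)q}{2}-n}\,dx\right)^{2/q}
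\qquad\mbox{for all }u\in C_0^\infty(\Omega).
\end{equation}
In particular, \eqref{eq:hsm} holds whenever $2s<n$.
\item[(ii)] If $1<p<\infty$ and $2sp\ge n$, there is $C=C(n,s,p)$ such that
\begin{equation}\label{eq:clr}
N(V)\le C\int_\Omega V^p\,d^{2sp-n}\,dx\qquad\mbox{for all }V\ge0.
\end{equation}
\end{itemize}
In no convex domain does $H$ remain nonnegative if $\kappa_s$ is increased.
\end{theorem}

Applying \eqref{eq:clr} with $p=n/(2s)$ to $(V-t)_+$ and integrating against
$t^{\gamma-1}dt$, one obtains Hardy--Lieb--Thirring inequalities:
\begin{quote}
If $2s<n$ and $\gamma>0$, the negative min-max values $\lambda_j$ of
$(-\Delta)^s-\kappa_sd^{-2s}-V$ satisfy
$\sum_j|\lambda_j|^\gamma\le C(n,s,\gamma)\int_\Omega V^{\gamma+n/(2s)}\,dx$.
\end{quote}

In the limiting case $2s=n$ one expects exponential integrability. For $n=2$, Wang and Ye
\cite{WY} proved in the disc that Moser's exponent $4\pi$ is not affected by the Hardy term.
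They conjectured the same for bounded convex domains, and this was confirmed by Lu and Yang
\cite{LY16} by means of the Riemann mapping theorem. In higher dimensions, sharp
Hardy--Adams inequalities were obtained in balls by Fourier analysis on hyperbolic space,
see \cite{LY17,LLY18,LLY20}. Neither tool is available in a general convex domain when
$n\ge3$. Our second result covers all dimensions, even and odd.

\begin{theorem}\label{th:adams}
Let $s=n/2$, let $\Omega\subsetneq\R^n$ be convex, and let
$\beta_n:=n(2\pi)^n/|\mathbb S^{n-1}|$. There is $C=C(n)$ such that every
$u\in C_0^\infty(\Omega)$ with $H(u)\le1$ satisfies
\begin{equation}\label{eq:adams}
\int_\Omega\frac{e^{\beta_nu^2}-1-\beta_nu^2}{d^n}\,dx\le C
\qquad\mbox{and}\qquad
\int_\Omega e^{\beta_nu^2}\,dx\le C|\Omega|.
\end{equation}
The exponent $\beta_n$ cannot be increased.
\end{theorem}

We do not determine the best values of $c$ and $C$ in either theorem.

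As in the work of Davies \cite{davies} and in \cite{owen,LS,FL,DF}, we start by restricting
$u$ to lines. The passage from lines back to $\Omega$ is different. On each chord we build
local projections which reproduce the ground state of the one-dimensional Hardy form, and we
compose them along $n$ orthogonal directions. The factors do not commute and need not depend
smoothly on the chord. Their product nevertheless approximates the identity and maps $L^2$
locally into $L^\infty$. This allows it to replace the spectral projections in an argument of
Rumin \cite{rumin}, see also Frank \cite{frank}. No maximum principle is needed.

\medskip

Section~\ref{sec:interval} deals with intervals, where M\"obius covariance diagonalises the
Hardy form. The approximating operators in $\Omega$ are constructed in
Section~\ref{sec:approx}. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, together
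with a version for arbitrary open sets when $s\in\N$, and Theorem~\ref{th:adams} is proved in
Section~\ref{sec:adams}. The letters $c,C$ denote positive constants which depend only on
$n$, $s$ and the exponents involved, and $\|\cdot\|$ is the $L^2$-norm.

\section{The Hardy form on intervals}\label{sec:interval}

Here we work on the real line, and $E$ denotes the one-dimensional energy. Let $I$ be an
open interval and $\delta(t):=\dist(t,\R\setminus I)$, with $\delta=\infty$ if $I=\R$. We
put $\D:=\{2^k:k\in\mathbb Z\}$ and
$$
h_I(f):=E(f)-\kappa_s\int_I\frac{f^2}{\delta^{2s}}\,dt,\qquad
\omega_r:=\max\Big\{1,\frac r\delta\Big\}\quad\mbox{for }r\in\D.
$$
The aim of the section is the following approximation result.

\begin{proposition}\label{prop:line}
There are orthogonal projections $P_r$, $r\in\D$, in $L^2(I)$ such that, for every
$a\in[0,s)$ and with constants independent of $I$,
\begin{align}
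|P_rf(t)|^2&\le\frac Cr\,\omega_r(t)^{1-2s}\int_{t-r}^{t+r}f^2
&&\mbox{a.e., for }f\in L^2(I),\label{eq:P1}\\
\|\omega_r^aP_rf\|&\le C\|f\|&&\mbox{for }f\in L^2(I),\label{eq:P2}\\
\sum_{r\in\D}r^{-2s}\|\omega_r^a(f-P_rf)\|^2&\le C\,h_I(f)
&&\mbox{for }f\in C_0^\infty(I).\label{eq:P3}
\end{align}
\end{proposition}

If $I\ne\R$, a translation and a reflection reduce matters to $I=(0,L)$ with
$0<L\le\infty$. With the convention $1/\infty=0$, we define
$$
\phi(t):=\frac{t}{1-t/L},\qquad y(t):=\log\phi(t),\qquad
w(t):=\frac{\phi(t)}{\phi'(t)}=t\Big(1-\frac tL\Big).
$$
Then $y$ maps $I$ diffeomorphically onto $\R$, $y'=1/w$, and $\delta/2\le w\le\delta$.

\begin{lemma}\label{le:mellin}
Let $I=(0,L)$, and write $f\in C_0^\infty(I)$ as $f=w^{s-1/2}\,g\circ y$. Then
\begin{equation}\label{eq:mellin}
E(f)=\int_\R\mu(\tau)|\hat g(\tau)|^2\,d\tau,\qquad
\mu(\tau):=\frac{|\Gamma(s+\frac12+i\tau)|^2}{|\Gamma(\frac12+i\tau)|^2},
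\end{equation}
and
\begin{equation}\label{eq:remainder}
h_I(f)\ge c\left(\|g'\|^2+E(g)+L^{-2s}\|f\|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(t):=t^{s-1/2}g(\log t)$, so that $F\in C_0^\infty(0,\infty)$ and
$$
F(t)=\frac1{\sqrt{2\pi}}\int_\R\hat g(\tau)\,t^{s-\frac12+i\tau}\,d\tau\qquad(t>0).
$$
With $\ell:=\lfloor s\rfloor+1$, consider the Riemann--Liouville derivative
$$
D^sF(t):=\frac1{\Gamma(\ell-s)}\frac{d^\ell}{dt^\ell}\int_0^t(t-t')^{\ell-s-1}F(t')\,dt'
\qquad(t>0).
$$
Extended by $0$, it has Fourier transform $(i\xi)^s\hat F$, whence $E(F)=\|D^sF\|^2$.
Since $\hat g$ decreases rapidly, Euler's Beta integral gives
$$
t^{1/2}D^sF(t)=\frac1{\sqrt{2\pi}}\int_\R
\frac{\Gamma(s+\frac12+i\tau)}{\Gamma(\frac12+i\tau)}\,\hat g(\tau)\,t^{i\tau}\,d\tau.
$$
By Plancherel's theorem in the variable $\log t$, we get $E(F)=\int\mu|\hat g|^2$.

If $L=\infty$, then $f=F$. Otherwise $f=(\phi')^{1/2-s}F\circ\phi$. The covariance of
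$(-\Delta)^s$ under M\"obius transformations holds for all real $s>0$, see
\cite[Lemma 3]{DG}. In dimension one it reads
$$
(-\Delta)^s\big((\phi')^{\frac12-s}F\circ\phi\big)
=(\phi')^{\frac12+s}\big((-\Delta)^sF\big)\circ\phi .
$$
Multiplying by $f$ and integrating over $I$ yields $E(f)=E(F)$, which proves
\eqref{eq:mellin}.

The product formula for the Gamma function shows that
$$
\mu(\tau)=\kappa_s\prod_{j=0}^\infty
\frac{1+\tau^2/(j+\frac12)^2}{1+\tau^2/(j+s+\frac12)^2}.
$$
All factors are at least $1$, and the first is at least $1+c\min\{\tau^2,1\}$. Moreover
$\mu(\tau)/|\tau|^{2s}\to1$ as $|\tau|\to\infty$ by Stirling's formula. As $s\ge1$, it
follows that $\mu(\tau)-\kappa_s\ge c(\tau^2+|\tau|^{2s})$. Finally,
$\|g\|^2=\int_If^2w^{-2s}$, and $w^{-1}\ge\delta^{-1}+L^{-1}$ implies
$w^{-2s}\ge\delta^{-2s}+L^{-2s}$. These facts and \eqref{eq:mellin} give
\eqref{eq:remainder}.
\end{proof}

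We also need a standard estimate for piecewise polynomial approximation, of the kind used
by Birman and Solomyak \cite{BS}. We keep $\ell=\lfloor s\rfloor+1$ and denote by $e(g,K)$
the distance in $L^2(K)$ from $g$ to the polynomials of degree less than $\ell$.

\begin{lemma}\label{le:poly}
Let $(K_i)$ be a countable family of bounded intervals. Assume that, for each
$\varepsilon\in\D$, every point lies in at most $M$ of those with
$\varepsilon/2<|K_i|\le\varepsilon$. Then
$$
\sum_i|K_i|^{-2s}e(g,K_i)^2\le CM\,E(g)\qquad\mbox{for all }g\in C_0^\infty(\R).
$$
\end{lemma}

\begin{proof}
Fix $\varepsilon$ and split $g=g_1+g_2$, where $\hat g_1$ is the restriction of $\hat g$ to
$\{|\tau|\le1/\varepsilon\}$. For $|K|\le\varepsilon$, Taylor's formula gives
$e(g,K)\le C\varepsilon^\ell\|g_1^{(\ell)}\|_{L^2(K)}+\|g_2\|_{L^2(K)}$. So the intervals
with $\varepsilon/2<|K_i|\le\varepsilon$ contribute at most
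$$
CM\int_\R\varepsilon^{-2s}\min\{1,|\varepsilon\tau|^{2\ell}\}\,|\hat g(\tau)|^2\,d\tau .
$$
Since $0<s<\ell$, we have
$\sum_{\varepsilon\in\D}\varepsilon^{-2s}\min\{1,|\varepsilon\tau|^{2\ell}\}\le C|\tau|^{2s}$,
and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
If $I=\R$, then $\omega_r=1$. We let $P_r$ project onto the functions which are polynomials
of degree less than $\ell$ on each interval $(kr,(k+1)r)$. Then \eqref{eq:P1} is the
equivalence of norms on polynomials, \eqref{eq:P2} is trivial, and \eqref{eq:P3} is
Lemma~\ref{le:poly}.

Now let $I=(0,L)$. For $r\ge L$ we set $P_r:=0$. For $r<L$ we cut $I$ into
$\lceil L/r\rceil\ge2$ pieces of equal length, or into pieces of length $r$ if $L=\infty$.
Each piece $J$ satisfies $r/2<|J|\le r$. We call $J$ an \emph{end piece} if it shares an
endpoint with $I$, and an \emph{inner piece} otherwise. Put
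$$
X_J:=\begin{cases}
\{w^{s-1/2}\,\pi\circ y:\ \pi\mbox{ a polynomial of degree}<\ell\}&\mbox{for inner pieces},\\
\R\,w^{s-1/2}&\mbox{for end pieces},
\end{cases}
$$
and let $P_r$ act on each $L^2(J)$ as the orthogonal projection onto $X_J$.

On an inner piece we have $\delta\ge|J|$. Hence $\omega_r\le2$ there, and $w$ and $y'$ vary
at most by a factor $4$. On an end piece, $\delta$ is the distance to the common endpoint
and $\omega_r=r/\delta$. Equivalence of norms on polynomials in the first case, and a
direct integration in the second, give
$$
|v(t)|^2\le\frac Cr\,\omega_r(t)^{1-2s}\int_Jv^2\qquad\mbox{for }v\in X_J,\ t\in J.
$$
This implies \eqref{eq:P1}. It also implies \eqref{eq:P2}, because
$\int_J\omega_r^{2a+1-2s}\le Cr$ when $a<s$.

To prove \eqref{eq:P3}, let $g$ be as in Lemma~\ref{le:mellin}, and put $G:=g\circ y$ and
$\eta:=2(s-a)>0$. Observe that $\int_I(G')^2w\,dt=\|g'\|^2$. There are three contributions
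to estimate.

\emph{Inner pieces.} If $t$ lies in an inner piece $J$, then $|y(J)|$ is comparable to
$r/w(t)$. Since $dt=w\,dy$,
$$
r^{-2s}\int_J\omega_r^{2a}|f-P_rf|^2\,dt\le C\,|y(J)|^{-2s}e(g,y(J))^2.
$$
For given $t$ and $\varepsilon$, the quotient $r/w(t)$ is comparable to $\varepsilon$ for a
bounded number of $r\in\D$ only. So Lemma~\ref{le:poly} applies to the family of all
$y(J)$, taken over all $r$, and the total contribution is at most $CE(g)$.

\emph{End pieces.} By symmetry it suffices to consider $J=(0,b)$, where
$b\le\min\{r,L/2\}$. We use the classical Hardy inequality
\begin{equation}\label{eq:hardy}
\int_0^b|G-G(b)|^2\,t^{\eta-1}\,dt\le\frac4{\eta^2}\int_0^b(G')^2\,t^{\eta+1}\,dt .
\end{equation}
Let $v:=G(b)w^{s-1/2}\in X_J$. On $J$ we have $f-P_rf=(f-v)-P_r(f-v)$. Hence
\eqref{eq:P2}, the bound $\omega_r\ge1$ and \eqref{eq:hardy} yield
$$
r^{-2s}\int_J\omega_r^{2a}|f-P_rf|^2\,dt\le Cr^{-2s}\int_J\omega_r^{2a}|f-v|^2\,dt
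\le C\int_0^b\Big(\frac tr\Big)^\eta(G')^2w\,dt .
$$
As $\sum_{r\in\D,\,r\ge t}(t/r)^\eta\le C$, the total contribution is at most $C\|g'\|^2$.

\emph{Scales $r\ge L$.} These occur only for $L<\infty$, and they contribute
$$
\sum_{r\ge L}r^{-\eta}\int_If^2\delta^{-2a}\,dt\le CL^{-\eta}\int_IG^2\delta^{\eta-1}\,dt
\le C\big(G(L/2)^2+\|g'\|^2\big).
$$
In the last step we applied \eqref{eq:hardy} on both halves of $I$. Moreover,
$$
G(L/2)^2\le C\int_{L/4}^{3L/4}\big(L^{-1}G^2+L(G')^2\big)\,dt
\le C\big(L^{-2s}\|f\|^2+\|g'\|^2\big).
$$
By \eqref{eq:remainder}, each of the three contributions is at most $Ch_I(f)$.
\end{proof}

\section{Local approximation in convex domains}\label{sec:approx}

We now transfer Proposition~\ref{prop:line} to a convex domain $\Omega\subsetneq\R^n$. The
role of $\omega_r$ is taken by $\Lambda_r:=\max\{1,r/d\}$.

\begin{proposition}\label{prop:approx}
Let $u_1,\dots,u_N\in C_0^\infty(\Omega)$. There are linear operators $S_r$, $r\in\D$, in
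$L^2(\Omega)$ such that
\begin{equation}\label{eq:S1}
|S_rv(x)|^2\le Cr^{-n}\Lambda_r(x)^{1-2s}\int_{B_{\sqrt n\,r}(x)}v^2
\qquad\mbox{a.e., for all }v\in L^2(\Omega),
\end{equation}
and, for every $a\in[0,s)$,
\begin{equation}\label{eq:S2}
\sum_{i=1}^N\sum_{r\in\D}r^{-2s}\|\Lambda_r^a(u_i-S_ru_i)\|^2\le C\sum_{i=1}^NH(u_i).
\end{equation}
The constants do not depend on $\Omega$, $N$ or the functions $u_i$.
\end{proposition}

The operators depend on the $u_i$ only through the choice of a system of coordinates. For
a unit vector $e$, let $\delta_e(x):=\inf\{|t|:x+te\notin\Omega\}$ and
$$
H_e(u):=\int_{\R^n}|\xi\cdot e|^{2s}|\hat u|^2\,d\xi
-\kappa_s\int_\Omega\frac{u^2}{\delta_e^{2s}}\,dx .
$$
For $z\perp e$ the set $I_z:=\{t:z+te\in\Omega\}$ is an interval or empty. Plancherel's
theorem in $e^\perp$ and \eqref{eq:P3} show that
\begin{equation}\label{eq:lines}
H_e(u)=\int_{e^\perp}h_{I_z}\big(t\mapsto u(z+te)\big)\,dz\ge0 .
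\end{equation}
The next lemma is Davies' averaging argument \cite{davies}.

\begin{lemma}\label{le:frame}
The form $H$ is nonnegative. Given $u_1,\dots,u_N\in C_0^\infty(\Omega)$, there is an
orthonormal basis $e_1,\dots,e_n$ of $\R^n$ with
$$
\sum_{i=1}^N\sum_{j=1}^nH_{e_j}(u_i)\le n\sum_{i=1}^NH(u_i)
\qquad\mbox{and}\qquad\min_j\delta_{e_j}\le\sqrt n\,d\quad\mbox{in }\Omega.
$$
\end{lemma}

\begin{proof}
Let $x\in\Omega$, and let $x+d(x)\nu$ with $|\nu|=1$ be a nearest boundary point. By
convexity $\Omega\subset\{x':(x'-x)\cdot\nu<d(x)\}$, so that
$$
\delta_e(x)^{-1}\ge|e\cdot\nu|\,d(x)^{-1}\qquad\mbox{for all }e\in\mathbb S^{n-1}.
$$
This gives the last assertion, for every orthonormal basis. Let $\alpha\in(0,1)$ be the mean
of $|e\cdot\nu|^{2s}$ over $e\in\mathbb S^{n-1}$, which does not depend on $\nu$. The mean of
$|\xi\cdot e|^{2s}$ is $\alpha|\xi|^{2s}$, and the mean of $\delta_e^{-2s}$ is at least
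$\alpha d^{-2s}$. So the mean of $H_e(u)$ is at most $\alpha H(u)$, and $H\ge0$ by
\eqref{eq:lines}. Averaging over all orthonormal bases produces one with the required
property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Fix a basis as in Lemma~\ref{le:frame}. Let $P_r^j$ act on every chord of direction $e_j$ as
the projection of Proposition~\ref{prop:line}. The endpoints of a chord are measurable
functions of its position, and $P_r$ is given explicitly in terms of them. Hence $P_r^j$ is
a well defined orthogonal projection in $L^2(\Omega)$.

Split $\Omega$ into disjoint measurable sets $\Omega_1,\dots,\Omega_n$ such that
$\delta_{e_j}\le\sqrt n\,d$ on $\Omega_j$. With $\omega_{r,j}:=\max\{1,r/\delta_{e_j}\}$ we
then have $\Lambda_r\le\sqrt n\,\omega_{r,j}$ on $\Omega_j$. Let $Q_r^j$ be the product of
the $P_r^k$ with $k\ne j$, in increasing order of $k$, and define
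$$
S_rv:=P_r^jQ_r^jv\qquad\mbox{on }\Omega_j .
$$

We apply \eqref{eq:P1} to the $n$ factors in turn, from left to right. We keep the weight
in the first step and use $\omega_{r,k}^{1-2s}\le1$ in the others. This gives
$$
|P_r^jQ_r^jv(x)|^2\le Cr^{-n}\,\omega_{r,j}(x)^{1-2s}\int_{x+[-r,r]^n}v^2 ,
$$
where the cube refers to the chosen basis, and \eqref{eq:S1} follows.

Since orthogonal projections are contractions, telescoping gives
$\|u-Q_r^ju\|\le\sum_{k\ne j}\|u-P_r^ku\|$. We write
$u-P_r^jQ_r^ju=(u-P_r^ju)+P_r^j(u-Q_r^ju)$ and use \eqref{eq:P2} to find
$$
\|\omega_{r,j}^a(u-P_r^jQ_r^ju)\|\le\|\omega_{r,j}^a(u-P_r^ju)\|
+C\sum_{k\ne j}\|u-P_r^ku\| .
$$
By \eqref{eq:P3} and \eqref{eq:lines}, every $u\in C_0^\infty(\Omega)$ therefore satisfies
$$
\sum_{r\in\D}r^{-2s}\|\Lambda_r^a(u-S_ru)\|^2\le C\sum_{k=1}^nH_{e_k}(u).
$$
Summing over $u=u_i$ and recalling the choice of the basis, we obtain \eqref{eq:S2}.
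\end{proof}

A first consequence is an estimate of Morrey type, in which the operators $S_r$ no longer
appear.

\begin{corollary}\label{cor:morrey}
Let $\frac12\le\sigma\le s$ and $\sigma<\frac n2$. For all $u\in C_0^\infty(\Omega)$,
$x\in\Omega$ and $\rho>0$,
\begin{equation}\label{eq:morrey}
\|u\|_{L^2(B_\rho(x))}\le C\rho^\sigma\big(\rho+d(x)\big)^{s-\sigma}H(u)^{1/2}.
\end{equation}
In particular, $H$ is a scalar product on $C_0^\infty(\Omega)$.
\end{corollary}

\begin{proof}
Put $\Phi(x,\rho):=\rho^\sigma(\rho+d(x))^{s-\sigma}\ge\rho^s$ and
$$
M:=\sup_{x\in\Omega,\ \rho>0}\frac{\|u\|_{L^2(B_\rho(x))}}{\Phi(x,\rho)} .
$$
This number is finite. Indeed, the numerator is bounded by a multiple of
$\min\{\rho^{n/2},1\}\le\rho^\sigma$, and it vanishes unless
$\rho+d(x)\ge\dist(\operatorname{supp}u,\partial\Omega)$.

Let $S_r$ be given by Proposition~\ref{prop:approx} for the single function $u$. Fix $x$,
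$\rho$ and $\varepsilon\in(0,1)$, choose $r\in\D$ with
$\rho/\varepsilon\le r<2\rho/\varepsilon$, and let
$$
\theta:=\frac{\rho+d(x)}{r+d(x)}\le1 .
$$
On $B_\rho(x)\cap\Omega$ we have $\Lambda_r^{-1}\le\min\{1,(\rho+d(x))/r\}\le2\theta$.
Furthermore,
$\Phi(x,2\sqrt n\,r)\le C(r/\rho)^\sigma\theta^{\sigma-s}\Phi(x,\rho)$. Thus \eqref{eq:S1}
implies
\begin{align*}
\|S_ru\|_{L^2(B_\rho(x))}
&\le C\Big(\frac\rho r\Big)^{\frac n2}\theta^{s-\frac12}\,\|u\|_{L^2(B_{2\sqrt n\,r}(x))}\\
&\le C\Big(\frac\rho r\Big)^{\frac n2-\sigma}\theta^{\sigma-\frac12}M\,\Phi(x,\rho)
\le C\varepsilon^{\frac n2-\sigma}M\,\Phi(x,\rho).
\end{align*}
On the other hand, \eqref{eq:S2} with $a=0$ gives
$$
\|u-S_ru\|\le Cr^sH(u)^{1/2}\le C\varepsilon^{-s}\Phi(x,\rho)H(u)^{1/2}.
$$
Hence $M\le C\varepsilon^{n/2-\sigma}M+C\varepsilon^{-s}H(u)^{1/2}$, with $C$ independent of
$\varepsilon$. For a small $\varepsilon=\varepsilon(n,s,\sigma)$ the first term on the right
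can be absorbed.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Both parts of the theorem follow from one inequality for orthonormal systems. Its proof
adapts the argument of \cite{rumin,frank}.

\begin{lemma}\label{le:system}
Let $\Omega$ and $q$ be as in Theorem~\ref{th:main}(i). Let
$u_1,\dots,u_N\in C_0^\infty(\Omega)$ be orthonormal with respect to $H$, and put
$$
U:=\Big(\sum_{i=1}^Nu_i^2\Big)^{1/2},\qquad Z:=d^{\frac n2-s}\,U .
$$
Then $\int_\Omega Z^q\,d^{-n}\,dx\le C(n,s,q)\,N$.
\end{lemma}

\begin{proof}
We fix $\sigma$ as in Corollary~\ref{cor:morrey} and $a\in[0,s)$ such that
\begin{equation}\label{eq:choice}
(q-2)\Big(\frac n2-\sigma\Big)\le2s,\qquad 2(s-a)\le(q-2)\,\frac{n-1}2 .
\end{equation}
If $2s<n$, we take $\sigma=s$, and the first condition is the assumption on $q$. If
$2s\ge n$, we take $\sigma$ close to $n/2$. The second condition holds for $a$ close to $s$.

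Let $S_r$ be given by Proposition~\ref{prop:approx} for $u_1,\dots,u_N$. Combining
\eqref{eq:S1} and \eqref{eq:morrey}, we see that every $u\in C_0^\infty(\Omega)$ satisfies
$$
|S_ru|\le C_0\,d^{s-\frac n2}\,\psi\Big(\frac dr\Big)H(u)^{1/2}\quad\mbox{a.e.},\qquad
\psi(t):=\begin{cases}t^{(n-1)/2}&\mbox{if }t\le1,\\ t^{n/2-\sigma}&\mbox{if }t\ge1.\end{cases}
$$
We apply this to all $u=\sum_ib_iu_i$ with rational $b_i$, for which $H(u)=\sum_ib_i^2$. It
follows that, almost everywhere and for all $r\in\D$,
\begin{equation}\label{eq:bessel}
\Big(\sum_{i=1}^N|S_ru_i|^2\Big)^{1/2}\le C_0\,d^{s-\frac n2}\,\psi\Big(\frac dr\Big).
\end{equation}

Consider a point at which \eqref{eq:bessel} holds and $Z>0$. The function $\psi$ increases
from $0$ to $\infty$, and $\psi(2t)\le2^{n/2}\psi(t)$. So there is $r\in\D$ such that
$t:=d/r$ satisfies
$$
cZ\le C_0\,\psi(t)\le\tfrac12Z .
$$
For this $r$, \eqref{eq:bessel} and the triangle inequality in $\R^N$ give
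$\sum_i|u_i-S_ru_i|^2\ge U^2/4$. Moreover, by \eqref{eq:choice},
$$
r^{-2s}\Lambda_r^{2a}=d^{-2s}\,t^{2s}\max\{1,t^{-2a}\}\ge d^{-2s}\,\psi(t)^{q-2}
\ge c\,d^{-2s}Z^{q-2}.
$$
Keeping only this value of $r$ in the sum, we conclude that
$$
\sum_{r\in\D}r^{-2s}\Lambda_r^{2a}\sum_{i=1}^N|u_i-S_ru_i|^2\ge c\,d^{-2s}Z^{q-2}U^2
=c\,d^{-n}Z^q\qquad\mbox{a.e.\ in }\Omega .
$$
By \eqref{eq:S2}, the integral of the left-hand side is at most $CN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) is the case $N=1$ of Lemma~\ref{le:system}.

For part (ii), let $q:=2p/(p-1)$. The condition $2sp\ge n$ is equivalent to
$(n-2s)q\le2n$. Take an $N$-dimensional space as in the definition of $N(V)$, and an
$H$-orthonormal basis of it. H\"older's inequality and Lemma~\ref{le:system} give
$$
N\le\int_\Omega VU^2\,dx=\int_\Omega(Vd^{2s})\,Z^2\,\frac{dx}{d^n}
\le\Big(\int_\Omega V^pd^{2sp-n}\,dx\Big)^{\frac1p}(CN)^{1-\frac1p},
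$$
which proves \eqref{eq:clr}.

Finally, suppose that $E(u)\ge\kappa\int u^2d^{-2s}$ on $C_0^\infty(\Omega)$ for some
$\kappa>0$. Choose a point of $\Omega$ and a boundary point nearest to it. In suitable
coordinates the latter is the origin, $\Omega\subset\{x_n>0\}$, and $\Omega$ contains a ball
tangent to $\{x_n=0\}$ at the origin. The assumed inequality is invariant under dilations.
The dilates of $\Omega$ exhaust the half-space, and $d\le x_n$ in each of them. Hence
$E(u)\ge\kappa\int u^2x_n^{-2s}$ for all $u\in C_0^\infty(\{x_n>0\})$. We insert
$u=\chi(\varepsilon x')f(x_n)$ and let $\varepsilon\to0$. By \eqref{eq:mellin}, this gives
$\int\mu|\hat g|^2\ge\kappa\|g\|^2$ for all $g\in C_0^\infty(\R)$. Dilating $g$, we find
$\kappa\le\mu(0)=\kappa_s$.
\end{proof}

For integer orders the unweighted statements do not require convexity, provided that $d$ is
replaced by the mean distance used in \cite{davies,owen}.

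\begin{corollary}\label{cor:open}
Let $s\in\N$, $2s<n$, and let $\Omega\subsetneq\R^n$ be any open set. In \eqref{eq:forms},
replace $d^{-2s}$ by $\alpha^{-1}$ times the mean of $\delta_e^{-2s}$ over
$e\in\mathbb S^{n-1}$, with $\alpha$ as in the proof of Lemma~\ref{le:frame}. Then
\eqref{eq:hsm} holds and $N(V)\le C\int_\Omega V^{n/(2s)}\,dx$, with constants depending
only on $n$ and $s$.
\end{corollary}

\begin{proof}
The one-dimensional energy is now local, so it is the sum of the energies on the components
of $I_z$. We apply Proposition~\ref{prop:line} on each component. The mean of $H_e$ equals
$\alpha H$ by definition. Thus $S_r:=P_r^1\cdots P_r^n$, in a suitable basis, satisfies
\eqref{eq:S1} and \eqref{eq:S2} with $1$ in place of $\Lambda_r$. The proof of
Corollary~\ref{cor:morrey}, with $\sigma=s$ and without the factors $\theta$, gives
$\|u\|_{L^2(B_\rho(x))}\le C\rho^sH(u)^{1/2}$. So \eqref{eq:bessel} holds with right-hand
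side $C_0r^{s-n/2}$. Choosing $r$ with $cU\le C_0r^{s-n/2}\le U/2$, we obtain
$\int U^{2n/(n-2s)}\le CN$, and we conclude as above.
\end{proof}

\section{Proof of Theorem~\ref{th:adams}}\label{sec:adams}

From now on $s=n/2$, so that $E$ and $H$ are invariant under translations and dilations. For
a ball $B$, let $X(B)$ be the closure of $C_0^\infty(B)$ in $H^{n/2}(\R^n)$. It is a Hilbert
space with scalar product $E$. We use Adams' inequality
\begin{equation}\label{eq:classical}
\int_Be^{\beta_nv^2}\,dx\le C(n)\,|B|\qquad\mbox{for }v\in X(B)\mbox{ with }E(v)\le1,
\end{equation}
and the fact that these integrals are unbounded for any larger exponent. See \cite{adams}
for even $n$ and \cite{martinazzi} for all $n$. Since $H\le E$, the optimality of $\beta_n$
in Theorem~\ref{th:adams} is immediate.

We shall split $u$, on each Whitney ball, into a function to which \eqref{eq:classical}
applies and a bounded remainder. The remainder is controlled by the following interior
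estimate.

\begin{lemma}\label{le:interior}
Let $W\in L^2(\R^n)$ and $F\in L^2(B_{1/2})$ satisfy
$\int W(-\Delta)^{n/2}\varphi=\int F\varphi$ for all $\varphi\in C_0^\infty(B_{1/2})$. Then
$$
\|W\|_{L^\infty(B_{1/4})}\le C\|F\|_{L^2(B_{1/2})}
+C\int_{\R^n}\frac{|W(x)|}{(1+|x|)^{2n}}\,dx .
$$
\end{lemma}

\begin{proof}
Let $c_n\log(1/|x|)$ be the fundamental solution of $(-\Delta)^{n/2}$. Let
$\zeta\in C_0^\infty(B_{1/4})$ be equal to $1$ near the origin, and put
$K:=c_n\zeta\log(1/|x|)\in L^2(\R^n)$. All derivatives of high order of
$(1-\zeta)\log|x|$ are integrable, so its Fourier transform decays rapidly at infinity.
Therefore $(-\Delta)^{n/2}K=\delta_0+R$, where $\hat R$ is integrable and $R$ is bounded.
Away from the origin, the kernel of $(-\Delta)^{n/2}$ is a multiple of $|x|^{-2n}$. As $K$
has compact support, we get $|R(x)|\le C(1+|x|)^{-2n}$.

For $\varphi\in C_0^\infty(B_{1/4})$ we may use $K*\varphi$ as a test function, which gives
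$$
\int W\varphi=\int F\,(K*\varphi)-\int W\,(R*\varphi).
$$
We have $\|K*\varphi\|\le C\|\varphi\|_{L^1}$ and
$|R*\varphi(x)|\le C\|\varphi\|_{L^1}(1+|x|)^{-2n}$, and the claim follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adams}]
Choose a maximal family of points $x_i\in\Omega$ for which the balls $B_{d(x_i)/20}(x_i)$
are disjoint. Then the balls $B_i':=B_{d(x_i)/4}(x_i)$ cover $\Omega$, and every point lies
in at most $C(n)$ of the balls $B_i:=B_{d(x_i)/2}(x_i)$. Since
$\overline{B_i}\subset\Omega$, the inequalities $0\le H\le E$ and \eqref{eq:morrey} extend by
density to the linear span of $C_0^\infty(\Omega)$ and the spaces $X(B_i)$.

Let $H(u)\le1$. By the Cauchy--Schwarz inequality for $H$, we have
$|H(u,\varphi)|\le E(\varphi)^{1/2}$ on this span. Hence there is $v_i\in X(B_i)$ with
\begin{equation}\label{eq:riesz}
E(v_i,\varphi)=H(u,\varphi)\qquad\mbox{for all }\varphi\in X(B_i),
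\end{equation}
and $m_i:=E(v_i)\le1$. We claim that, for some $A=A(n)>0$,
\begin{equation}\label{eq:claims}
\sum_im_i\le C\qquad\mbox{and}\qquad|u-v_i|\le A\sqrt{1-m_i}\quad\mbox{a.e.\ in }B_i'.
\end{equation}

Let $k:=\lfloor n/2\rfloor$. Up to a constant factor, $E(v)$ equals $\int|\nabla^kv|^2$ if
$n$ is even, and
$$
\iint\frac{|\nabla^kv(x)-\nabla^kv(x')|^2}{|x-x'|^{n+1}}\,dx\,dx'
$$
if $n$ is odd. Only boundedly many $B_i$ contain $x$ or $x'$. So
$E(\sum v_i)\le C\sum m_i$ for every finite set of indices, and by \eqref{eq:riesz}
$$
\sum m_i=H\Big(u,\sum v_i\Big)\le\Big(C\sum m_i\Big)^{1/2}.
$$
This proves the first claim in \eqref{eq:claims}.

For the second claim we may assume that $x_i=0$ and $d(x_i)=1$. Let $W:=u-v_i$. Since
$H(u,v_i)=m_i$, expanding $H(W)$ gives
\begin{equation}\label{eq:defect}
H(W)+\kappa_s\int_\Omega\frac{v_i^2}{d^n}\,dx=H(u)-m_i\le1-m_i .
\end{equation}
Hence \eqref{eq:morrey}, with $\sigma=\frac12$, yields
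$\|W\|_{L^2(B_\rho)}\le C\rho^{n/2}\sqrt{1-m_i}$ for $\rho\ge1$. Summing over dyadic annuli,
we get
$$
\int_{\R^n}\frac{|W|}{(1+|x|)^{2n}}\,dx\le C\sqrt{1-m_i}.
$$
By \eqref{eq:riesz}, $W$ satisfies the equation of Lemma~\ref{le:interior} with
$F=\kappa_sd^{-n}(W+v_i)$. As $\frac12\le d\le\frac32$ in $B_{1/2}$, \eqref{eq:defect} and
the bound for $W$ show that $\|F\|_{L^2(B_{1/2})}\le C\sqrt{1-m_i}$.
Lemma~\ref{le:interior} now completes the proof of \eqref{eq:claims}.

Consider the set $T_i:=B_i'\cap\{|u|>2A\}$. By \eqref{eq:claims}, we have $|u|\le2|v_i|$
a.e.\ in $T_i$. In particular, $T_i$ is a null set if $m_i=0$. If $0<m_i\le\frac14$, the
convexity of the exponential function gives
$$
e^{\beta_nu^2}-1\le e^{4\beta_nv_i^2}-1\le4m_i\,e^{\beta_nv_i^2/m_i}\qquad\mbox{in }T_i.
$$
If $m_i>\frac14$, we use \eqref{eq:claims} and the Cauchy--Schwarz inequality in $\R^2$:
$$
u^2\le\Big(\sqrt{m_i}\,\frac{|v_i|}{\sqrt{m_i}}+\sqrt{1-m_i}\,A\Big)^2
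\le\frac{v_i^2}{m_i}+A^2\qquad\mbox{in }T_i.
$$
In both cases $e^{\beta_nu^2}-1\le4m_i\,e^{\beta_nA^2}e^{\beta_nv_i^2/m_i}$ in $T_i$. Since
$d^n$ is comparable to $|B_i|$ on $B_i$, \eqref{eq:classical} and \eqref{eq:claims} imply
$$
\int_{\{|u|>2A\}}\frac{e^{\beta_nu^2}-1}{d^n}\,dx\le C\sum_im_i\le C .
$$
On $\{|u|\le2A\}$ we have $e^{\beta_nu^2}-1-\beta_nu^2\le Cu^4$, and
$\int u^4d^{-n}\le C$ by \eqref{eq:main} with $q=4$. This proves the first inequality in
\eqref{eq:adams}. The second follows from it, because $d^n\le C|\Omega|$ and
$e^t\le C+2(e^t-1-t)$ for $t\ge0$.
\end{proof}

\end{document}
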